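\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nondegeneracy and blowups in fractional combustion]{Nondegeneracy and Uniqueness of Blowups in Boundary/Fractional Combustion}
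\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider limits of arbitrary nonnegative solutions of the combustion-type boundary reaction problem in $\R^n_+$ associated with $(-\Delta)^s$. Petrosyan, Shi and Sire found the asymptotic development of such a limit at nondegenerate free boundary points with a measure-theoretic normal. We prove that for $s\le 1/2$ every free boundary point is nondegenerate, and that this fails for each $s>1/2$ when $n\ge3$. For all $s$ we prove an asymptotic development at all free boundary points, singular ones included, outside a set of dimension at most $n-4$. This set is empty when $n\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and $0<s<1$. This paper is about the limits, as $\epsilon\to0+$, of nonnegative solutions of
\begin{equation}\label{Pe}\tag{$P_\epsilon$}
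\begin{aligned}
\L_su_\epsilon:=\div(|x_n|^{1-2s}\nabla u_\epsilon)&=0&&\text{in }B_1\cap\{x_n>0\},\\
\lim_{x_n\to0+}x_n^{1-2s}\partial_nu_\epsilon&=\beta_\epsilon(u_\epsilon)&&\text{on }B_1'=B_1\cap\{x_n=0\}.
\end{aligned}
\end{equation}
Here $\beta_\epsilon(t)=\epsilon^{-1}\beta(t/\epsilon)$, where $\beta$ is Lipschitz, positive on $(0,1)$, zero elsewhere, and has integral $M$. With $\B_\epsilon(t)=\int_0^t\beta_\epsilon$, this is the Euler--Lagrange system of
\[
\int_{B_1\cap\{x_n>0\}}x_n^{1-2s}|\nabla u|^2+\int_{B_1'}2\B_\epsilon(u),
\]
a regularization of the thin one-phase functional of \cite{CRS}. By the extension of \cite{CS}, it is also a local form of $(-\Delta)^su_\epsilon=-\beta_\epsilon(u_\epsilon)$ in $\R^{n-1}$. We assume neither minimality nor stability.

Petrosyan, Shi and Sire \cite{PSS} proved that bounded solutions are uniformly $C^{0,s}$. They then studied a limit $u$ near its free boundary $\F_u=\partial\{u(\cdot,0)>0\}\cap B_1'$. Their main result, \cite[Theorem 4.1]{PSS}, makes two assumptions on a point $x_0\in\F_u$. The first is that $\{u(\cdot,0)>0\}$ has a measure-theoretic inner normal $\nu$ at $x_0$. The second is that $x_0$ is \emph{nondegenerate}: for some $c,r_0>0$,
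\begin{equation}\label{nondeg}
\frac1{r^{n-1}}\int_{B_r'(x_0)}u\,dx'\ge c\,r^s\quad\text{for }0<r<r_0.
\end{equation}
The conclusion is that, with a constant $\alpha=\alpha(s,M)$,
\begin{equation}\label{flat}
\begin{gathered}
u(x)=\alpha P\big((x-x_0)\cdot\nu,x_n\big)+o(|x-x_0|^s),\\
P(t,y)=2^{-s}\big(\sqrt{t^2+y^2}+t\big)^s.
\end{gathered}
\end{equation}
Our aim is to find out what holds when both assumptions are dropped.

For minimizers of the limiting functional, \eqref{nondeg} holds at every free boundary point \cite{CRS}. Flat free boundaries are $C^{1,\gamma}$ \cite{DSS}, and the singular set of a minimizer has dimension at most $n-4$ \cite{DS,EKPSS}. The first and last of these results use energy comparison, which is not available here.

For the classical problem $\Delta u_\epsilon=\beta_\epsilon(u_\epsilon)$, general limits were analyzed by Weiss \cite{We} and by Kriventsov and Weiss \cite{KW}. Degenerate points do occur there, as Weiss and Zhang showed \cite{WZ}. Uniqueness of blowups with an isolated singularity is known in the classical problem for minimizers \cite{ESV} and for stationary solutions \cite{CV}.

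\subsection*{Main results and the structure of the paper}
The main results are Theorems \ref{thm:nondeg}, \ref{thm:unique} and \ref{thm:ex}.
\begin{enumerate}[$\bullet$]
\item \S\ref{s:limit} and \S\ref{s:deg} are preparatory. They show, for every $s$, that the existence of a normal is enough for \eqref{flat} (Theorem \ref{thm:reg}). They also correct the value of $\alpha$ given in \cite{PSS}.
\item In \S\ref{s:nondeg} we prove that \emph{for $s\le1/2$ every free boundary point is nondegenerate}, in every dimension (Theorem \ref{thm:nondeg}).
\item In \S\ref{s:unique} we prove, for every $s$, that
\[
u(x)=U_{x_0}(x-x_0)+o(|x-x_0|^s),\qquad U_{x_0}\text{ homogeneous of degree }s,
\]
\emph{at all $x_0\in\F_u$ outside a set of Hausdorff dimension at most $n-4$, and at all $x_0\in\F_u$ if $n\le3$} (Theorem \ref{thm:unique}). We do not know whether exceptional points exist when $n\ge4$.
\item In \S\ref{s:ex} we construct, for all $s$ and $n\ge3$, limit solutions whose free boundary has no normal on a set of dimension $n-3$. Thus Theorem \ref{thm:unique} cannot follow from partial regularity. \emph{For each $s>1/2$ these points can be made degenerate} (Theorem \ref{thm:ex}), so the range of $s$ in Theorem \ref{thm:nondeg} is optimal.
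\end{enumerate}

\subsection*{Notations and preliminaries}
\begin{enumerate}[$\bullet$]
\item We put $d=n-1$, $a=1-2s$, $y=x_n$, $x=(x',y)$, and identify $\R^d$ with the \emph{thin space} $\{y=0\}$. A prime marks the thin part of a set, or an operator in $x'$. The set $\Omega$ is open, convex and symmetric in $y$. Solutions are extended evenly in $y$. Lebesgue and Sobolev spaces on $\R^n$ and on spheres carry the weight $|y|^a$. We write $P$ for $P(x_1,y)$.

\item \emph{Limit pairs.} We call $(u,\chi)$ a limit pair in $\Omega$ if, along a sequence $\epsilon\to0$, there are nonnegative solutions of \eqref{Pe} on sets exhausting $\Omega$ such that $u_\epsilon\to u$ locally uniformly and $\B_\epsilon(u_\epsilon)\to\chi$ weakly-$*$. We use \cite[Theorem 2.1, Lemma 3.1]{PSS}: a locally bounded sequence $u_\epsilon$ is locally bounded in $C^{0,s}$ and has a subsequence converging in this sense; $u_\epsilon\to u$ strongly in $W^{1,2}_{\rm loc}$; and $\beta_\epsilon(u_\epsilon)$ is bounded in $L^1_{\rm loc}$. Where $u>0$ we have $\L_su=0$ and $\chi=M$.

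\item \emph{Linear theory.} We use freely the Harnack, Poincar\'e and Sobolev inequalities and the local maximum principle \cite{FKS}, as well as the trace embedding $W^{1,2}_{\rm loc}\to H^s_{\rm loc}(\R^d)$. Even solutions of $\L_sf=0$ are smooth. A solution in $\{y\ne0\}$ with zero trace equals $|y|^{2s}G$ with $G$ smooth. In both cases the interior estimates depend only on the $L^2$ norm \cite{STV}. The Poisson kernel of $\L_s$ is $c|y|^{2s}|x|^{-d-2s}$ \cite{CS}.

\item \emph{Eigenvalue principle.} Let $0\le w\in W^{1,2}_{\rm loc}(\R^n)$ be even, nonzero and homogeneous of degree $\lambda>0$. Suppose $\int|y|^a\nabla w\cdot\nabla(\phi w)\le0$ for all test functions $\phi\ge0$. Then the Rayleigh quotient of $w$ on $\partial B_1$ is at most $\lambda(\lambda+d-2s)$. Each of $P$, $|y|^{2s}$, $x_1^+$ is a principal Dirichlet eigenfunction of its positivity set in $\partial B_1$. Hence, if $w$ vanishes on the zero set of one of them, then $\lambda\ge s$, $2s$, $1$ respectively. Equality holds only for multiples of that function.

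\item \emph{Viscosity solutions.} Let $0\le u\in C^{0,s}(B_1)$ solve $\L_su=0$ off its thin zero set. We quote three facts from \cite[Theorems 1.1 and 5.1, \S2.4]{DSS}. At a point of $\F_u$ touched by a ball from $\{u(\cdot,0)>0\}$, \eqref{flat} holds with some positive coefficient. If \eqref{flat} holds with the fixed coefficient $\alpha$ at all points touched by a ball from either side, then $u/\alpha$ is a viscosity solution. If, in addition, the zero set in $B_1'$ lies between $\{x_1\le-\bar\epsilon\}$ and $\{x_1\le\bar\epsilon\}$, with $\bar\epsilon=\bar\epsilon(n,s)$, then $\F_u\cap B'_{1/2}$ is a $C^{1,\gamma}$ graph with universal bounds.
\end{enumerate}

\section{Limit solutions and their blowups}\label{s:limit}

\subsection{Compactness}
For $\psi\in C^1_c(\Omega;\R^n)$ with $\psi_n=0$ on $\Omega'$, let
\[
\T_f(\psi)=\int\tfrac12|\nabla f|^2\div(|y|^a\psi)-|y|^a\nabla f\cdot D\psi\,\nabla f .
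\]
Suppose $f,\nabla'f\in W^{1,2}_{\rm loc}$ and $\L_sf=2\mu_f\,dx'$ with $\mu_f$ locally bounded. Testing with $\psi\cdot\nabla f$ gives
\begin{equation}\label{smooth}
\T_f(\psi)=2\int_{\Omega'}\mu_f\,\psi'\cdot\nabla'f .
\end{equation}
We call $(u,\sigma)$ a \emph{stationary pair} if $0\le u\in W^{1,2}_{\rm loc}(\Omega)$, $0\le\sigma\in L^\infty_{\rm loc}(\Omega')$, and
\begin{enumerate}[(S1)]
\item $\L_su=2\mu$ for a measure $\mu\ge0$ on $\Omega'$;
\item $\L_s(u^2)=2|y|^a|\nabla u|^2$;
\item $\T_u(\psi)=2\int_{\Omega'}\sigma\div'\psi'$ for all $\psi$ as above.
\end{enumerate}
A limit pair is stationary with $\sigma=M-\chi$. Indeed, (S2) holds because $u_\epsilon\beta_\epsilon(u_\epsilon)\to0$ in $L^1_{\rm loc}$, and (S3) is the limit of \eqref{smooth} for $u_\epsilon$. Both classes are invariant under the rescaling $r^{-s}u(x_0+r\,\cdot)$, $x_0\in\Omega'$. Stationary pairs are also invariant under $(u,\sigma)\mapsto(tu,t^2\sigma)$. Testing (S1) with a radial cutoff gives
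\begin{equation}\label{growth}
\mu(B_r'(x))\le C[u]_{C^{0,s}(B_{2r}(x))}\,r^{d-s}.
\end{equation}

The strong convergence in the next lemma is asserted in the proof of \cite[Lemma 3.2]{PSS}, but it does not follow from weak-$*$ convergence alone. We prove it by the argument behind Allard's strong constancy lemma \cite{Al}.

\begin{lemma}[Strong compactness]\label{lem:comp}
For a limit pair, $\B_\epsilon(u_\epsilon)\to\chi$ in $L^1_{\rm loc}$. Moreover $\chi\in\{0,M\}$ a.e., and $\chi$ is locally constant in $\Omega'\setminus\F_u$. A locally bounded sequence of limit pairs has a subsequence converging to a limit pair, with $u_j\to u$ in $C_{\rm loc}\cap W^{1,2}_{\rm loc}$ and $\chi_j\to\chi$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $w_\epsilon=\eta\,(\B_\epsilon(u_\epsilon)-\chi)$ with a cutoff $\eta$. Subtract (S3) from \eqref{smooth} for $u_\epsilon$, using horizontal fields. This gives $\nabla'w_\epsilon=\div'X_\epsilon+Y_\epsilon$, where $X_\epsilon\to0$ in $L^1$, $Y_\epsilon$ is bounded in $L^1$, and all supports lie in a fixed compact set. Hence, in $\R^d$,
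\[
w_\epsilon=\Delta^{-1}\div\div X_\epsilon+\Delta^{-1}\div Y_\epsilon .
\]
The first term tends to zero in measure by the weak $(1,1)$ estimate. The second is precompact in $L^1_{\rm loc}$. As $w_\epsilon$ is bounded and tends to zero weakly, it tends to zero in $L^1$.

Since $\beta(u_\epsilon/\epsilon)=\epsilon\beta_\epsilon(u_\epsilon)\to0$ in $L^1_{\rm loc}$, the distance from $\B_\epsilon(u_\epsilon)$ to $\{0,M\}$ tends to zero in measure. Inside the zero set of $u$, \eqref{smooth} and (S3) give $\nabla'\chi=0$. For the last assertion, approximate $(u_j,\chi_j)$ within $1/j$ by a solution with $\epsilon<1/j$, and apply the above to these solutions.
\end{proof}

\subsection{Monotonicity formulas}
For a stationary pair and a center $x_0\in\Omega'$, which we move to the origin, put
\[
D(r)=\int_{B_r}|y|^a|\nabla u|^2,\qquad H(r)=\int_{\partial B_r}|y|^au^2,\qquad V(r)=4\int_{B_r'}\sigma .
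\]
From (S2), and from (S3) with $\psi=\phi(|x|)x$, we get for a.e.\ $r$
\begin{gather}
D=\int_{\partial B_r}|y|^auu_r,\qquad rH'=(d+a)H+2rD,\label{id1}\\
r(D-V)'=(d-2s)(D-V)-2sV+2r\int_{\partial B_r}|y|^au_r^2.\label{id2}
\end{gather}
Thus $W(r)=r^{-d}(D-V)-sr^{-d-1}H$, which is the Weiss energy of \cite{PSS} minus $4M|B_1'|$, satisfies
\begin{equation}\label{weiss}
W'(r)=2r^{-d-2}\int_{\partial B_r}|y|^a(ru_r-su)^2 .
\end{equation}
A subscript will show the center when needed. For a limit pair we set
\[
\Theta(x_0)=W_{x_0}(0+),\qquad \Theta_*=2M|B_1'| .
\]
The function $\Theta$ is upper semicontinuous, jointly in the point and the pair. If $u(x_0)=0$, the rescalings at $x_0$ subconverge to limit pairs $(U,\chi_0)$ in $\R^n$, called \emph{blowups}. By \eqref{weiss} and \eqref{id1}, $U$ is homogeneous of degree $s$ and
\[
\Theta(x_0)=-4\int_{B_1'}(M-\chi_0)\in[-2\Theta_*,0].
\]

\begin{lemma}[Flat blowups]\label{lem:alpha}
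If $(tP,\chi)$ is a limit pair and $t>0$, then $\chi=M1_{\{x_1>0\}}$ and
\[
t=\alpha:=\frac{2^s}{s}\sqrt{\frac{M\sin\pi s}{\pi}} .
\]
\end{lemma}

\begin{proof}
We have $\sigma=0$ on $\{x_1>0\}$ and $\sigma=\sigma_-\in\{0,M\}$ on $\{x_1<0\}$. The field $|y|^a(\partial_1P\,\nabla P-\frac12|\nabla P|^2e_1)$ is divergence free off $\{x_1=y=0\}$. In polar coordinates in the $(x_1,y)$-plane, its flux through a circle about the origin is
\[
c_*=\frac{s^2}2\int_{-\pi}^{\pi}|\sin\theta|^{1-2s}\cos^{4s-2}(\theta/2)\,d\theta=\frac{2^{1-2s}\pi s^2}{\sin\pi s}.
\]
So (S3) with $\psi=\phi e_1$ reads $c_*t^2=2\sigma_-$. Hence $\sigma_-=M$ and $t=\alpha$.
\end{proof}

\begin{remark}
The constant $c_0(s)$ of \cite{PSS} should be replaced by $c_*$. The computation there discards the flux of $\partial_1P\,\nabla P$, which does not vanish. For $s=1/2$ the value is $\pi/4$ rather than $\pi/8$. Our $\alpha$ agrees with the constant found in \cite{FR} for smooth critical points.
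\end{remark}

We call $x_0\in\F_u$ \emph{degenerate} if $u(x)=o(|x-x_0|^s)$.

\begin{lemma}[Two types of points]\label{lem:dich}
Let $(u,\chi)$ be a limit pair.
\begin{enumerate}[\upshape(i)]
\item $\Theta\ge-\Theta_*$ on $\F_u$.
\item If $u(x_0)=0$ and $\Theta(x_0)=0$, then $u(x)=o(|x-x_0|^s)$.
\item If $x_0\in\F_u$ and $\Theta(x_0)<0$, then \eqref{nondeg} holds, and $|B'_r(x_0)\cap\{u=0\}|\ge cr^d$ for $r<r_0$. The same $c,r_0$ work at all nearby points of $\F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Points touched by a ball from the positive side are dense in $\F_u$. At such points $\Theta=-\Theta_*$ by Lemma \ref{lem:alpha}. Now use upper semicontinuity.

(ii) Every blowup has $\chi_0\equiv M$. So $\F_U$ contains no point of the kind just considered, and is empty. Since $U(0)=0$, the trace of $U$ vanishes. The eigenvalue principle gives $U=0$.

(iii) There are $r_1,\eta>0$ with $W_x(r_1)\le-\eta$ for $x$ near $x_0$. Consider a limit of rescalings at such points $x_j\in\F_u$, with radii $r_j\to0$. It satisfies $-\Theta_*\le\Theta(0)\le-\eta$. So its $\chi$ is not constant in $B_1'$, and by Lemma \ref{lem:comp} its trace is not zero there. Both estimates follow by compactness.
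\end{proof}

\section{Behavior at degenerate points}\label{s:deg}

In this section $s\in(0,1)$ is arbitrary. We show that a degenerate point cannot have a half-space of zeros, which gives the following theorem.

\begin{theorem}[Regular points]\label{thm:reg}
Let $(u,\chi)$ be a limit pair and $x_0\in\F_u$. Suppose that for a unit vector $\nu\in\R^d$
\[
\big|B_r'(x_0)\cap\{u>0\}\cap\{(x-x_0)\cdot\nu<0\}\big|=o(r^d).
\]
Then \eqref{flat} holds, with $\alpha$ as in Lemma \ref{lem:alpha}.
\end{theorem}

We use the thin analogue of the frequency formula of Varvaruca and Weiss \cite{VW}; see also \cite{KW}. For a stationary pair with $u\not\equiv0$ let
\[
N=\frac{r(D-V)}H,\qquad Q=\frac{rV}H,\qquad h=\frac{H}{r^{d+1}} .
\]
By \eqref{id1} and \eqref{id2}, $rh'/h=2(N+Q-s)$ and
\begin{equation}\label{freq}
rN'=\frac2H\int_{\partial B_r}|y|^a(ru_r-Nu)^2+2(N-s)Q\ \ge\ Q\,\frac{rh'}h .
\end{equation}
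The inequality is Cauchy--Schwarz, since $\int_{\partial B_r}|y|^au(ru_r-Nu)=QH$.

\begin{lemma}[Frequency blowups]\label{lem:freq}
Let $u\not\equiv0$ and assume one of the following:
\begin{enumerate}[\upshape(A)]
\item $(u,\chi)$ is a limit pair, $u(x_0)=0$ and $\Theta(x_0)=0$;
\item $(u,0)$ is stationary and $N_{x_0}(0+)>0$.
\end{enumerate}
Then $N$ is nondecreasing. Put $\lambda=N(0+)$. There are $r_j\to0$ with $Q(r_j)\to0$ such that
\[
v_j=r_j^{-s}h(r_j)^{-1/2}u(x_0+r_j\,\cdot)
\]
converges weakly in $W^{1,2}(B_1)$ to a nonzero $v$, homogeneous of degree $\lambda$, and
\begin{equation}\label{bary}
\int_{\partial B_1}|y|^av^2\,x'=0 .
\end{equation}
In case {\upshape(A)} we have $\lambda\ge s$, $h(r_j)\to0$, and
\begin{equation}\label{log}
Q(r_j)\log\big(1/h(r_j)\big)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
In case (A), $W\ge0$ means $N\ge s$. So $N$ is monotone in both cases. In case (A), $h$ decreases to $0$ as $r\to0$ by Lemma \ref{lem:dich}, and $\int_0Q\,h'/h<\infty$ by \eqref{freq}. On the other hand $\int_0h'/(h\log(1/h))=\infty$. This gives radii satisfying \eqref{log}.

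The function $v_j$ forms a stationary pair with $\sigma_j=\sigma(x_0+r_j\cdot)/h(r_j)$. This pair has $H(1)=1$, $D(1)\to\lambda$ and $V(1)=Q(r_j)\to0$. By \eqref{id1}, its $H$ is uniformly Lipschitz on $[1/2,1]$, so a weak limit $v$ is nonzero. By \eqref{freq}, $x\cdot\nabla v_j-\lambda v_j\to0$ in $L^2$ away from the origin. So $v$ is homogeneous.

Let $\zeta=\zeta(|x|)$ with $0\le\zeta\in C_c^\infty(0,1)$. Apply (S3) with $\psi=\phi(|x|)e_1$, where $\phi'=r\zeta$:
\[
\int|y|^a\zeta\,\big(\tfrac12x_1|\nabla v_j|^2-\partial_1v_j\;x\cdot\nabla v_j\big)\to0 .
\]
By (S2) the first term equals $\frac14\int v_j^2\L_s(\zeta x_1)$. In the second, $x\cdot\nabla v_j$ converges strongly. Passing to the limit and integrating by parts,
\[
\int|y|^av^2x_1\Big(\zeta''+\frac{p+1}r\zeta'\Big)=0,\qquad p=2\lambda+d+a+1>1 .
\]
The radial factor of this integral is $(1-p)\int r^{p-2}\zeta\,dr$, which is nonzero. As $e_1$ is an arbitrary horizontal direction, \eqref{bary} follows.
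\end{proof}

\begin{lemma}\label{lem:half}
In Lemma \ref{lem:freq} we have $\lambda\le2s$. Equality holds if and only if $v$ has zero trace, and then $v=c|y|^{2s}$. Moreover:
\begin{enumerate}[\upshape(i)]
\item if $\lambda<2s$, the trace of $v$ does not vanish on a half-space;
\item if $s\le1/2$, the measure $\mu_v=\frac12\L_sv$ is not supported in a half-space.
\end{enumerate}
\end{lemma}

\begin{proof}
Green's formula for $v$ and $y^{2s}$ on the upper hemisphere gives
\[
\big(2sd-\lambda(\lambda+d-2s)\big)\int_{\partial B_1\cap\{y>0\}}y\,v=2s\int_{\partial B_1'}v .
\]
With the eigenvalue principle, this proves the first assertions.

Let $\bar v$ be the reflection of $v$ in $\{x_1=0\}$, and let $w=(\bar v-v)^+1_{\{x_1>0\}}$. If $w=0$, then \eqref{bary} forces $v=\bar v$.

(i) If the trace of $v$ vanishes on $\{x_1<0\}$, then $w$ has zero trace. The eigenvalue principle gives $w=0$. Then $v=\bar v$ has zero trace, contrary to $\lambda<2s$.

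(ii) Suppose $\supp\mu_v\subset\{x_1\le0\}$. Then $v\ne c|y|^{2s}$, so $\lambda<2s\le1$. Since $\bar v-v$ is a subsolution in $\{x_1>0\}$, the eigenvalue principle again gives $w=0$. So $v=\bar v$, and $\mu_v$ lives on $\{x_1=y=0\}$. This set has zero capacity because $a\ge0$. Hence $\mu_v=0$, and $v$ is constant by Harnack's inequality. This contradicts $\lambda>0$.
\end{proof}

\begin{lemma}[Frequency $2s$]\label{lem:2s}
In case {\upshape(A)}, if $\lambda=2s$, then $u(\cdot,0)$ vanishes near $x_0$.
\end{lemma}

\begin{proof}
Replace $u$ by a fixed multiple of $v_j(\cdot/4)$, and write $o(1)$ for quantities that tend to zero as $j\to\infty$. Then $(u,\sigma)$ is stationary in $B_4$, $u\le C$ in $B_3$, and $\|u-|y|^{2s}\|_{L^2(B_3)}=o(1)$. Let
\[
A(r)=\int_{B_r'}u,\quad\tau=A(3)=o(1),\quad m=d+2s,\quad\theta=\frac{1-s}d,
\]
and fix $p\ge\max\{3/\theta,\,2d+8\}$. We assume $A(1/2)>0$ and reach a contradiction for large $j$.

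\step{Step 1.} Let $r_*$ maximize $A(r)^{1/p}-r$ on $[1/2,3]$, and put $\ell=A(r_*)^{1/p}$. Then $0<\ell=o(1)$, $r_*\le\frac12+\ell$, and
\begin{equation}\label{slide}
A(r_*+t)\le(\ell+t)^p\quad\text{for }0\le t\le3-r_* .
\end{equation}
Take cutoffs $\eta,\eta_0$ with
\[
1_{B'_{r_*+3\ell}}\le\eta\le1_{B'_{r_*+4\ell}},\qquad 1_{B_2'}\le\eta_0\le1_{B_3'} .
\]
Let $w,w_0$ be the Poisson extensions of $\eta u(\cdot,0)$ and $\eta_0u(\cdot,0)$. We have $w\le C\min\{1,\ell^p|y|^{-d}\}\le C(\ell^p|y|^{-d})^\theta$ and $\int w(\cdot,y)\,dx'\le C\ell^p$. Therefore
\begin{equation}\label{small}
\int_{B_2}|y|^aw^2\le C\ell^{p(1+\theta)}\le C\ell^{p+3}.
\end{equation}
Likewise $\|w_0\|_{L^2(B_2)}=o(1)$. So $(u-w_0)/|y|^{2s}=1+o(1)$ in $C^1(B_1)$. By \eqref{slide}, $A(r_*+t)\le\tau^{1/2}(2t)^{p/2}$ for $t\ge\ell$. The Poisson formula then gives
\[
\big\|(w_0-w)/|y|^{2s}\big\|_{C^1(B_{r_*+2\ell})}\le C\int_{3\ell}^{3-r_*}t^{-m-1}\,dA(r_*+t)\le C\tau^{1/2}.
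\]
Thus $u=w+|y|^{2s}G$ in $B_{r_*+2\ell}$, with $G=1+o(1)$ in $C^1$. In this ball $\L_sw=2(\mu-b)$, where $b=2sG(\cdot,0)\ge s$ and $|\nabla'b|=o(1)$.

\step{Step 2.} We derive formulas of Weiss and Monneau type for $w$, for $r<r_*+2\ell$. Mollify $u$ and $w$ in $x'$, apply \eqref{smooth} to both, subtract, and pass to the limit. This gives
\[
\T_w(\psi)=2\int\sigma\div'\psi'+2\int u\div'(b\psi').
\]
Put $E(r)=\int_{B_r'}bu$ and $R(r)=\int_{B_r'}u\,x'\cdot\nabla'b$. Then \eqref{id2} holds for $w$, with $V+4E$ in place of $V$ and an extra term $-4R$ on the right. Also $D_w=\int_{\partial B_r}|y|^aww_r+2E$, because $u=0$ on $\supp\mu$. Define
\[
\mathcal H=r^{-m-1}H_w,\qquad\mathcal W=r^{-m}(D_w-V-4E)-2s\mathcal H .
\]
These identities yield
\begin{align}
r\mathcal H'&=2\mathcal W+2r^{-m}(V+2E),\label{mon1}\\
r\mathcal W'&=2r^{-m-1}\int_{\partial B_r}|y|^a(rw_r-2sw)^2+r^{-m}(2sV-4R).\label{mon2}
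\end{align}

\step{Step 3.} We claim $\mathcal W(0+)\ge0$. Since $N\ge2s$, the quotient $r^{-m-1}H$ is nondecreasing. So $u$ and $w$ are $O(|x|^{2s})$, and $\mathcal H$ is bounded. The Poisson formula for $w(0,y)$ and monotone convergence give $\int_{B'_{1/2}}u|x'|^{-m}<\infty$. Equivalently,
\[
I(r):=\int_0^r\rho^{-m-1}A(\rho)\,d\rho<\infty .
\]
Next, $r^{-m}V\le CQ$, and $2sQ\le rN'$ by \eqref{freq}. So the last term of \eqref{mon1} is integrable against $dr/r$. Since $|R|\le o(1)\,rA$, \eqref{mon2} shows that $\mathcal W(0+)$ exists in $[-\infty,\infty)$. If it were negative, \eqref{mon1} would make $\mathcal H$ unbounded. This proves the claim.

\step{Step 4.} Now \eqref{mon2} gives $\mathcal W(r)\ge-o(1)\,rI(r)$. Integrating \eqref{mon1}, we get
\[
\mathcal H(r)\ge(4s-o(1))I(r)\ge s\ell A(r_*)=s\ell^{p+1}\quad\text{for }r_*+\ell<r<r_*+2\ell .
\]
Hence $\int_{B_1}|y|^aw^2\ge c\,\ell^{p+2}$. This contradicts \eqref{small}, since $\ell=o(1)$.
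\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Suppose $\Theta(x_0)=0$. Then $\lambda<2s$ by Lemma \ref{lem:2s}. The trace of $v$ vanishes on a half-space by hypothesis, contrary to Lemma \ref{lem:half}(i). So $\Theta(x_0)<0$, and every blowup is nonzero. Every blowup also vanishes on $\{x\cdot\nu\le0,\ y=0\}$. By the eigenvalue principle and Lemma \ref{lem:alpha}, it equals $\alpha P(x\cdot\nu,y)$.
\end{proof}

We record two consequences. The first is the thin counterpart of a result in \cite{KW}.

\begin{corollary}\label{cor:chi}
If $(u,\chi)$ is a limit pair and $u(\cdot,0)\not\equiv0$, then $\chi=M1_{\{u>0\}}$ a.e.
\end{corollary}

\begin{proof}
Otherwise $\{u=0,\ \chi=M\}$ has a density point $x_0$. There $\Theta=0$ and $v$ has zero trace, so $x_0\notin\F_u$ by Lemmas \ref{lem:half} and \ref{lem:2s}. On the component of $\Omega'\setminus\F_u$ containing $x_0$ we have $u=0$ and $\chi=M$. Some ball in this component touches $\F_u$. At the touching point, Theorem \ref{thm:reg} and Lemma \ref{lem:alpha} give $\chi_0=0$ on the side of the ball, a contradiction.
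\end{proof}

\begin{corollary}[Flatness]\label{cor:flat}
Let $(u,\chi)$ be a limit pair in $B_2$ with $\|u-\alpha P\|_{L^\infty(B_2)}$ sufficiently small. Then, in $B'_{1/4}$, the set $\{u>0\}$ is one side of a $C^{1,\gamma}$ graph, and $u\ge c\dist(\cdot,\F_u)^s$ on this set. The constants do not depend on $u$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:alpha} and Theorem \ref{thm:reg}, $u/\alpha$ is a viscosity solution. Suppose limit pairs $(u_j,\chi_j)$ converge to a pair with $u=\chi=0$ in a thin open set. There $\Theta=-2\Theta_*$. By Lemma \ref{lem:dich}(i), $\F_{u_j}$ eventually avoids each compact subset of this set. Since $\chi_j\to0$, the trace of $u_j$ then vanishes on that subset. So the flatness hypothesis of \cite{DSS} holds, and this gives the graph.

If the lower bound failed at points $x_j$, rescale at $x_j$ by $\dist(x_j,\F_{u_j})$. The limit solves $\L_sU=0$ in $B_1$ and $U(0)=0$, so $U\equiv0$. But its $\chi$ is not constant, by Corollary \ref{cor:chi} and the graph property. This contradicts Lemma \ref{lem:comp}.
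\end{proof}

\section{Nondegeneracy for $s\le1/2$}\label{s:nondeg}

This section proves our first main result.

\begin{theorem}[Nondegeneracy at every point]\label{thm:nondeg}
Let $0<s\le1/2$, $n\ge2$, and let $(u,\chi)$ be a limit pair in $\Omega$. For each compact $K\subset\Omega'$ there are $c,r_0>0$, depending on $u$ and $K$, such that
\[
\frac1{r^{n-1}}\int_{B_r'(x_0)}u\ge c\,r^s,\qquad|B'_r(x_0)\cap\{u=0\}|\ge c\,r^{n-1}
\]
for all $x_0\in\F_u\cap K$ and $0<r<r_0$.
\end{theorem}

The difficulty is that the sequence $v_j$ of Lemma \ref{lem:freq} may lose energy at small scales. We show that each dyadic scale loses at most a multiple of $Q(r_j)$. Only $O(\log(1/h(r_j)))$ scales matter, so \eqref{log} is just enough.

Throughout the section $s\le1/2$. After adding a dummy variable we may assume $d\ge2$. Let $\K=c|x|^{2s-d}$ solve $\L_s\K=-2\delta_0$. For a measure $\nu$ on $\R^d$, the Dirichlet integral of $\K*\nu$ is twice the \emph{energy} $\iint\K(x-z)\,d\nu\,d\nu$.

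\begin{proposition}[Energy at one scale]\label{prop:key}
Let $(u,\sigma)$ be stationary in $B_1$. For $0<\rho<1/16$,
\[
\mathcal I(\rho):=\rho^{2s-d}\int_{B'_{1/8}}\mu(B_\rho'(x))\,d\mu(x)\le C\,V(1)+C\rho^{s/d}D(1),
\]
where $C=C(n,s)$.
\end{proposition}

We rewrite (S3) as an equation for a positive matrix-valued measure, the Irving--Kirkwood stress \cite{IK}. We then test it with the gradient of a convex function, following an idea of Serre \cite{Se}.

\begin{proof}
Normalize $D(1)=1$, and let $\nu$ be the restriction of $\mu$ to $B'_{3/4}$. By (S1) and Sobolev's inequality, $\int|\phi|\,d\nu\le C\|\nabla\phi\|_{L^2}$ for $\phi\in C_c^\infty(\R^n)$. So the mass and the energy of $\nu$ are at most $C$. The function $g=u+\K*\nu$ solves $\L_sg=0$ in $B_{3/4}$, and $|\nabla g|\le C$ in $B_{1/2}$.

\step{Step 1.} For $\psi\in C_c^1(B'_{1/2};\R^d)$ we have, with $c_1>0$,
\begin{equation}\label{virial}
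c_1\iint\frac{(\psi(x)-\psi(z))\cdot(x-z)}{|x-z|^{d+2-2s}}\,d\nu\,d\nu=\int\sigma\div'\psi-\int\psi\cdot\nabla'g\,d\nu .
\end{equation}
To see this, mollify $\nu$, apply \eqref{smooth} to $g-\K*\nu$, symmetrize, pass to the limit, and use (S3). The limit is justified by dominated convergence, because the kernel and its mollifications are bounded by $C\K(x-z)$.

Define a measure $S$ on $\R^d$, with positive semidefinite matrix values, by
\[
S(O)=c_1\iint\frac{(x-z)\otimes(x-z)}{|x-z|^{d+2-2s}}\int_0^11_O\big(z+t(x-z)\big)\,dt\,d\nu\,d\nu .
\]
Its mass is at most $C$, and the left side of \eqref{virial} equals $\int D\psi:dS$.

\step{Step 2.} We claim that for every thin ball $O$ of radius $2\rho$,
\begin{equation}\label{lower}
S(O)\ge c\,\rho^{2s-d}\nu(O)^2\,\mathrm{Id}.
\end{equation}
For a unit vector $e$ let
\[
k_e(x)=\frac{(x\cdot e)^2}{|x|^{d+2-2s}}=-\frac{x\cdot e}{d-2s}\,\partial_e|x|^{2s-d}.
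\]
Its Fourier transform is
\[
\widehat{k_e}(\xi)=c\,|\xi|^{-2s}\Big(1-2s\frac{(\xi\cdot e)^2}{|\xi|^2}\Big),\qquad c>0,
\]
which is nonnegative exactly when $s\le1/2$. Let $\nu_O$ be the restriction of $\nu$ to $O$. Since $O$ is convex,
\[
e\cdot S(O)e\ge c_1\iint k_e(x-z)\,d\nu_O\,d\nu_O=c\int\widehat{k_e}\,|\widehat{\nu_O}|^2 .
\]
Finally $|\widehat{\nu_O}(\xi)|\ge\nu(O)/2$ for $|\xi|\le c/\rho$. As $2s<d$, this gives \eqref{lower}.

\step{Step 3.} Put $\nu_\rho(x)=\rho^{-d}\nu(B'_{2\rho}(x))$ and $E=B'_{1/4}\cap\{\nu_\rho>\rho^{-s}\}$. Since $\int\nu_\rho\le C$,
\[
|E|\le C\rho^s,\qquad\rho^{2s}\int_{B'_{1/4}\setminus E}\nu_\rho^2\le C\rho^s .
\]
Let $\Phi$ be the convex function that Lemma \ref{lem:convex} associates with $E$. Let $\Phi_\rho$ be its average over balls of radius $2\rho$. Use \eqref{virial} with $\psi=\eta\nabla\Phi_\rho$, where $0\le\eta\in C_c^\infty(B'_{1/2})$ and $\eta=1$ on $B'_{3/8}$. We have $|\nabla\Phi_\rho|\le C\rho^{s/d}$ and $|\div'\psi|\le C$. Hence
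\[
\int\eta\,D^2\Phi_\rho:dS\le CV(1)+C\rho^{s/d}.
\]
Now $D^2\Phi\ge0$, and $\Delta\Phi\ge1$ on $E$. By Fubini's theorem and \eqref{lower}, the left side is at least
\[
c\rho^{-d}\int_ED^2\Phi(x):S(B'_{2\rho}(x))\,dx\ge c\rho^{2s}\int_E\nu_\rho^2 .
\]
It remains to note that $\mathcal I(\rho)\le C\rho^{2s}\int_{B'_{1/4}}\nu_\rho^2$.
\end{proof}

We will combine the proposition with the elementary bound
\begin{equation}\label{near}
\iint_{\{x,z\in B'_{1/8},\ |x-z|<t/2\}}\K(x-z)\,d\mu\,d\mu\le C\int_0^t\mathcal I(\rho)\,\frac{d\rho}\rho .
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $(v,0)$ is stationary in $\R^n$, then $\L_sv=0$ or $v$ has zero trace.
\end{lemma}

\begin{proof}
Assume $v\not\equiv0$. We first show that, for some $\delta=\delta(n,s)\in(0,1/4)$, the measure $\mu$ vanishes on the open set $\{x:N_x(0+)<\delta\}$.

Suppose $N_x(r)\le\delta$, and normalize $x=0$, $r=1$, $D(1)=1$. Let $\bar v$ be the weighted mean of $v$ on $B_1$. By Poincar\'e's inequality, $\bar v^2\ge cH(1)$ if $\delta$ is small. For a cutoff $\eta$, (S1) and (S2) give
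\[
2\bar v\int\eta\,d\mu=\int|y|^a\nabla v\cdot\nabla\big(\eta(v-\bar v)\big)\le C .
\]
So $\mu(B'_{1/2})\le CH(1)^{-1/2}\le C\delta^{1/2}$. Without the normalization this reads
\begin{equation}\label{mass}
\mu(B'_{r/2}(x))\le C\,D(r)\big(r^{-d-a}H(r)\big)^{-1/2}.
\end{equation}
By Proposition \ref{prop:key} and \eqref{near}, the restriction of $\mu$ to $B'_{1/8}$ has energy at most $C(t^{s/d}+t^{2s-d}\delta)$, for any $t<1/16$. Adding its potential to $v$ gives a solution in $B_{1/8}$ with bounded gradient in $B_{1/16}$. Since $n+a\ge d+1$,
\[
D(\theta)\le C\big(\theta^{d+1}+t^{s/d}+t^{2s-d}\delta\big)\le\theta^{d+3/4}
\]
once we choose $\theta$, then $t$, then $\delta$ small.

If $N_x(0+)<\delta$, iteration gives $D(r)=O(r^{d+3/4})$. By \eqref{id1} we also have $r^{-d-a}H(r)\ge c_xr^{2\delta}$. So \eqref{mass} gives $\mu(B'_r(x))=o(r^d)$ at every such $x$, and the claim follows.

Thus $N_x(0+)>0$ on $\supp\mu$. By \eqref{id1} and the local maximum principle, $\sup_{B_r(x)}v\to0$ at these points. If $\supp\mu=\R^d$, the trace is therefore zero. If $\supp\mu$ is neither empty nor $\R^d$, touch it from outside by a thin ball. At the touching point, case (B) of Lemma \ref{lem:freq} gives a blowup whose measure is supported in a half-space. This contradicts Lemma \ref{lem:half}(ii).
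\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
By Lemma \ref{lem:dich}(iii), it suffices to exclude $\Theta(x_0)=0$ for $x_0\in\F_u$. Take $v_j$ and $v$ from Lemma \ref{lem:freq}. Write $h_j=h(r_j)$, and let $\mu_j,\mathcal I_j$ refer to $v_j$.

By \eqref{growth}, $\mathcal I_j(\rho)\le Ch_j^{-1/2}\rho^s$. We use this for $\rho<h_j^{1/s}$, and Proposition \ref{prop:key} for larger $\rho$:
\[
\int_0^t\mathcal I_j(\rho)\,\frac{d\rho}\rho\le Ch_j^{1/2}+CQ(r_j)\log(1/h_j)+Ct^{s/d}=o(1)+Ct^{s/d}.
\]
Let $\eta$ be a cutoff supported in $B'_{1/8}$ and equal to $1$ on $B'_{1/10}$. Then $\eta\mu_j\to\eta\mu_v$ weakly, and by \eqref{near} the energies converge as well. So the gradients of $\K*(\eta\mu_j)$ converge in $L^2$. The functions $v_j+\K*(\eta\mu_j)$ solve the homogeneous equation in $B_{1/10}$. Hence $v_j\to v$ strongly in $W^{1,2}_{\rm loc}(B_{1/10})$.

It follows that $(v,0)$ is stationary in $B_{1/10}$, and by homogeneity in $\R^n$. Since $v\ge0$ is not constant, $\L_sv\ne0$. By Lemma \ref{lem:rigid}, $v$ has zero trace, so $\lambda=2s$. Lemma \ref{lem:2s} now gives $x_0\notin\F_u$, a contradiction.
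\end{proof}

\section{Asymptotic behavior at singular points}\label{s:unique}

We return to arbitrary $s\in(0,1)$ and prove our second main result.

\begin{theorem}[Uniqueness of blowups]\label{thm:unique}
Let $(u,\chi)$ be a limit pair. There is a set $\mathcal N\subset\F_u$, empty if $n\le3$ and of Hausdorff dimension at most $n-4$ if $n\ge4$, such that at every $x_0\in\F_u\setminus\mathcal N$
\[
u(x)=U_{x_0}(x-x_0)+o(|x-x_0|^s).
\]
Here $U_{x_0}$ is a limit solution, homogeneous of degree $s$. It is nonzero if $s\le1/2$ or $n=2$.
\end{theorem}

The proof uses a \L ojasiewicz inequality near cylindrical cones, averaged over the center. This strategy goes back to Simon \cite{Si1,Si2}; compare also \cite{CSV}. We average against a Frostman measure, so no rectifiability is needed.

For $n\ge3$ put $k=n-3$. Write $x=(X,z)$ with $X=(x_1,x_2,y)$ and $z\in\R^k$, and let $\rho=|X|$. A function is \emph{cylindrical} if it is homogeneous of degree $s$ and independent of $z$.

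\begin{lemma}\label{lem:cone}
Let $(u,\chi)$ be a limit pair and $x_0\in\F_u$. Suppose that $n=2$, or that $u$ is cylindrical and $\rho(x_0)>0$. Then some blowup at $x_0$ is a rotation of $\alpha P$. In particular, Corollary \ref{cor:flat} applies near $x_0$.
\end{lemma}

\begin{proof}
Let $v$ be a blowup if $\Theta(x_0)<0$, and a frequency blowup if $\Theta(x_0)=0$. It is nonzero and homogeneous of degree $\lambda\in[s,2s)$. After a rotation it depends only on $(x_1,y)$. In the cylindrical case this follows by rescaling the identities $X\cdot\nabla_Xu=su$ and $\nabla_zu=0$.

The traces converge locally uniformly. This is clear if $\Theta(x_0)<0$. Otherwise $s>1/2$ by Theorem \ref{thm:nondeg}. The traces are then functions of one variable, up to a factor and a change of coordinates that converge smoothly. They are bounded in $H^s$, hence in $C^{0,s-1/2}$.

Suppose the trace of $v$ is positive on both sides of $\{x_1=0\}$. Then $\mu_v$ lives on $\{x_1=0\}$, so $\mu_v(B_r')=cr^{d-1}$. Homogeneity gives the exponent $d-2s+\lambda>d-1$ instead. So $\mu_v=0$, which Harnack's inequality forbids. Hence the trace vanishes on a half-space. As in the proof of Theorem \ref{thm:reg}, this forces $\Theta(x_0)<0$ and $v=\alpha P(\pm x_1,y)$.
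\end{proof}

\begin{proposition}[\L ojasiewicz inequality]\label{prop:loj}
Let $n\ge3$ and $L,\eta>0$. There are $C,\delta_0>0$, $\vartheta\in(0,1)$ and a finite set $\mathcal D\subset\R$ with the following property. Let $(u,\chi)$ be a limit pair in $B_4$ with $u\le L$, $u(0)=0$ and $-\Theta_*\le W(1)\le-\eta$. If
\[
\delta^2:=\int_{B_4}|y|^a\big((x\cdot\nabla u-su)^2+|\nabla_zu|^2\big)\le\delta_0^2,
\]
then $\dist(W(1),\mathcal D)\le C\delta^{1+\vartheta}$.
\end{proposition}

\begin{proof}
The admissible pairs with $\delta=0$ form a compact family, and pairs with small $\delta$ are close to it. So it is enough to fix a member $U$ of this family and prove
\begin{equation}\label{goal}
|W_u(1)-W_U(1)|\le C\delta^{1+\vartheta}
\end{equation}
for $u$ uniformly close to $U$ in $B_{7/2}$, with $C,\vartheta$ depending on $U$. Such $u$ are also close to $U$ in $W^{1,2}(B_3)$.

Write $u=\rho^sf(p,\omega)$, with $p=(\rho,z)$ and $\omega\in S^2$. Let $I=(1,2)\times\{|z|<1\}$, let $S^1$ be the equator, and let $\|\cdot\|$ be the weighted norm of $L^2(S^2)$. Then $\int_I\|\nabla_pf\|^2\le C\delta^2$. Put
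\[
q(f,\phi)=\int_{S^2}|\omega_3|^a\big(\nabla_\omega f\cdot\nabla_\omega\phi-s(2-s)f\phi\big),\qquad\mathcal E(p)=q(f,f)-4\int_{S^1}\sigma .
\]
Subtracting $\div(s|y|^au^2X/\rho^2)$ from the integrand of $\int|y|^a|\nabla u|^2-4\int\sigma$ turns this functional into
\begin{equation}\label{lag}
\int\big(\rho^3\|\nabla_pf\|^2+\rho\,\mathcal E\big)\,dp .
\end{equation}

\step{Step 1. Reduction to the cross-sections.} For a smooth compactly supported function $\phi$ of $(\rho^2,z)$, let
\[
\mathcal G(\phi)=\int|y|^a\big(\phi|\nabla u|^2+s\rho^{-1}\phi_\rho u^2\big)-4\int\sigma\phi .
\]
Put $R=\rho u_\rho-su$ and $\tilde\phi=2\phi+\rho\phi_\rho$. Combining (S3) for $\psi=\phi X$ with (S2) gives
\begin{align*}
\int|y|^a\tilde\phi|\nabla u|^2-4\int\sigma\tilde\phi&=2\int|y|^a\big(R\,\nabla u\cdot\nabla\phi-\phi|\nabla_zu|^2\big)\\
&=2s\int|y|^a\rho^{-1}\phi_\rho Ru+O(\delta^2).
\end{align*}
After an integration by parts in $\rho$, the main term becomes $-s\int|y|^a\rho^{-1}\tilde\phi_\rho u^2$. Thus $\mathcal G(\tilde\phi)=O(\delta^2)$.

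Take a radial nonincreasing $\phi_0\in C_c^\infty(B_1)$, constant on $B_{1/2}$, with $\int\rho\phi_0\,dp=1$. Take $0\le\zeta\in C_c^\infty(I)$ with $\int\zeta\,d\rho=\int\rho\phi_0\,d\rho$ for each $z$. Then $\phi=\rho^{-2}\int_0^\rho(t\phi_0-\zeta)\,dt$ is admissible, and $\tilde\phi=\phi_0-\zeta/\rho$. Moreover,
\[
\mathcal G(\phi_0)=-\int\phi_0'(r)r^dW(r)\,dr,\qquad\mathcal G(\zeta/\rho)=\int\zeta\,\mathcal E\,dp+O(\delta^2).
\]
By \eqref{weiss}, $W$ varies by $O(\delta^2)$ on $[1/2,1]$. So, for a fixed $c>0$,
\begin{equation}\label{cross}
W(1)=c\int\zeta\,\mathcal E\,dp+O(\delta^2).
\end{equation}
From now on a bar denotes the mean with respect to $\zeta\,dp$.

\step{Step 2. Straightening the free boundary.} The bounds on $W(1)$ show that $\Lambda=S^1\cap\{U=0\}$ is neither empty nor all of $S^1$. By Lemma \ref{lem:cone}, it is a finite union of arcs, with endpoints at angles $\theta_1,\dots,\theta_l$. Apply Corollary \ref{cor:flat} near $\F_U$, and the first part of its proof away from $\F_U$. We find that for $p\in I$ the zero set of $f(p,\cdot)$ consists of the corresponding arcs with endpoints $\theta_i+\xi_i(p)$. The function $\xi$ is small and is bounded in $C^{1,\gamma}(I)$.

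Choose cutoffs $\eta_i$ on $S^2$, even in $y$, with small disjoint supports, such that $\eta_i=1$ near the $i$-th endpoint. Let $\Phi_\xi$ rotate $\omega$ about the $y$-axis by the angle $\sum\xi_i\eta_i(\omega)$. Let $\mathcal X$ be the space of even functions in $W^{1,2}(S^2)$ vanishing on $\Lambda$. For small $\xi\in\R^l$ and $g,\phi\in\mathcal X$ define
\[
q_\xi(g,\phi)=q(g\circ\Phi_\xi^{-1},\phi\circ\Phi_\xi^{-1}),\qquad F(\xi,g)=q_\xi(g,g)-4M|\Phi_\xi\Lambda| .
\]
The coefficients of $q_\xi$ are rational in $\xi$, and $|\Phi_\xi\Lambda|$ is affine. So $F$ is real analytic. Put $g(p)=f(p)\circ\Phi_{\xi(p)}$ and $w(p)=(\xi(p),g(p))$. By Corollary \ref{cor:chi}, $\mathcal E(p)=F(w(p))$.

The function $f$ is critical for \eqref{lag} under compactly supported perturbations that vanish on its zero set, whose boundary is $C^1$. Using the perturbation $\zeta\phi/\rho$, where $\phi$ vanishes on that set, we get
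\begin{equation}\label{outer}
\big|\overline{q(f,\phi)}\big|\le C\delta\Big(\int_I\|\phi\|^2+\|\nabla_p\phi\|^2\Big)^{1/2}.
\end{equation}
Taking $\phi=\phi_1\circ\Phi_{\xi(p)}^{-1}$ with $\phi_1\in\mathcal X$ gives $\|\overline{\partial_gF(w)}\|_{\mathcal X^*}\le C\delta$.

By (S3), \eqref{lag} is also stationary under the $C^1$ field $\rho^{-1}\zeta\,(\eta_i\circ\Phi_{\xi(p)}^{-1})\,\partial_\theta$. The variation of its second term is $\overline{\partial_{\xi_i}F(w)}$. The variation of its first term is at most $C\int_I\|\nabla_pf\|(\|\nabla_pf\|+\|\nabla_\omega f\|)\le C\delta$ in absolute value. Therefore, in the dual norm,
\begin{equation}\label{grad}
\big\|\overline{F'(w)}\big\|_*\le C\delta .
\end{equation}

\step{Step 3. Oscillation of $w$.} Let $t=|\xi_i(p)-\xi_i(p')|$. At the midpoint of the two endpoints, one of $f(p)$, $f(p')$ vanishes. The other is at least $ct^s$, by Corollary \ref{cor:flat}. By the $C^{0,s}$ bound, they differ by $ct^s/2$ on a cap of radius $c't$. This cap has weighted area of order $t^{3-2s}$. Hence
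\[
|\xi(p)-\xi(p')|^3\le C\|f(p)-f(p')\|^2 .
\]
We also have
\[
\|g(p)-g(p')\|\le C\|f(p)-f(p')\|+C|\xi(p)-\xi(p')|\,\|\nabla_\omega f(p')\| .
\]
Poincar\'e's inequality gives $\iint_{I\times I}\|f(p)-f(p')\|^2\le C\delta^2$. Averaging in $p'$ and using H\"older's inequality, we obtain
\begin{equation}\label{osc}
\int_I|\xi-\bar\xi|^2+\|g-\bar g\|^2\le C\delta^{4/3}.
\end{equation}
Interpolation with the $C^{1,\gamma}$ bound gives $|\nabla\xi|\le C\delta^\vartheta$ for some $\vartheta\in(0,1/3]$.

Now use \eqref{outer} with $\phi=f-\bar g\circ\Phi_{\xi(p)}^{-1}$. This gives $|\overline{q_\xi(g,g-\bar g)}|\le C\delta^{1+\vartheta}$. Write
\[
q_\xi(g,g-\bar g)=q_\xi(g-\bar g,g-\bar g)+(q_\xi-q_{\bar\xi})(\bar g,g-\bar g)+q_{\bar\xi}(\bar g,g-\bar g).
\]
The first term is at least $c\|g-\bar g\|_{\mathcal X}^2-C\|g-\bar g\|^2$. The second is bounded by $C|\xi-\bar\xi|\,\|g-\bar g\|_{\mathcal X}$. The third has mean zero. With \eqref{osc} we conclude
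\begin{equation}\label{osc2}
\overline{\|w-\bar w\|^2_{\R^l\times\mathcal X}}\le C\delta^{1+\vartheta}.
\end{equation}

\step{Step 4.} Expand $F$ and $F'$ about $\bar w$. Since $F$ is quadratic in $g$, the remainders are $O(\|w-\bar w\|^2_{\R^l\times\mathcal X})$, whatever the size of $g-\bar g$. So \eqref{grad} and \eqref{osc2} give
\[
|\overline{\mathcal E}-F(\bar w)|\le C\delta^{1+\vartheta},\qquad\|F'(\bar w)\|_*\le C\delta .
\]
The point $\bar w$ is close to $w_0=(0,U|_{S^2})$. The case $u=U$ shows that $F'(w_0)=0$. The Hessian $F''(w_0)$ is an isomorphism plus a compact operator.

We now apply the \L ojasiewicz--Simon inequality \cite{Si1}, in the form of \cite[Theorem 1]{FM}. It states that an analytic function on a Hilbert space, with Fredholm Hessian at a critical point $w_0$, satisfies $|F(w)-F(w_0)|\le C\|F'(w)\|_*^{1+\vartheta'}$ near $w_0$, for some $\vartheta'>0$. After decreasing $\vartheta$, we get $|\overline{\mathcal E}-F(w_0)|\le C\delta^{1+\vartheta}$. Together with \eqref{cross} for $u$ and for $U$, this is \eqref{goal}.
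\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For $n=2$, use Lemma \ref{lem:cone} and Theorem \ref{thm:reg}. Let $n\ge3$. If $\Theta(x_0)=0$, the development holds with $U_{x_0}=0$; by Theorem \ref{thm:nondeg} this requires $s>1/2$. Let $\mathcal N$ be the Borel set of $x\in\F_u$ with $\Theta(x)<0$ at which
\begin{equation}\label{decay}
W_x(r)-\Theta(x)=O(|\log r|^{-1-\kappa})
\end{equation}
fails for every $\kappa>0$. If \eqref{decay} holds, then by \eqref{weiss} and Cauchy--Schwarz the rescalings with radii in $[r^2,r]$ differ by $O(|\log r|^{-\kappa/2})$ in $L^2(\partial B_1)$. This is summable along $r,r^2,r^4,\dots$, so the blowup is unique. It remains to estimate $\mathcal N$.

Suppose the assertion about $\mathcal N$ is false. If $k=0$, let $\m$ be a Dirac mass on $\mathcal N$. If $k\ge1$, Frostman's lemma gives a probability measure $\m$ on $\mathcal N$ with $\m(B'_r(x))\le Cr^t$ for some $t>k-1$. By Egorov's theorem we may assume that $\m$ lives on a compact set $E\subset\mathcal N$ on which $\Theta\le-2\eta<0$ and $W_x(r)\to\Theta(x)$ uniformly.

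\step{Step 1. Good scales are frequent.} Let $R=4+\sqrt d$, let $b\ge R$ be a large integer, and put $r_j=b^{-j}$. Let $K_j(x)\subset\R^d$ be the $b$-adic cube of side $r_j$ containing $x$. Call such a cube \emph{bad} if all but a fraction $b^{-d}$ of its $\m$-mass lies within distance $r_{j+1}$ of some affine $(k-1)$-plane. Otherwise call it \emph{good}. For $k=0$ all cubes are good. Let $G_j(x)$ be the number of good cubes among $K_0(x),\dots,K_{j-1}(x)$. We claim
\begin{equation}\label{often}
\liminf_{j\to\infty}G_j(x)/j>0\quad\text{for $\m$-a.e. }x .
\end{equation}
Let $k\ge1$, and let $p_i$ be the mass fractions of the children of a cube. Always $\sum\sqrt{p_i}\le b^{d/2}$. For a bad cube, $\sum\sqrt{p_i}\le C_1b^{(k-1)/2}$, where $C_1=C_1(d)\ge1$. Therefore
\[
\m(K_j(x))^{-1/2}\,\big(C_1b^{(k-1)/2}\big)^{-j}\,b^{-dG_j(x)/2}
\]
is a nonnegative supermartingale, and so it is bounded in $j$ for $\m$-a.e.\ $x$. Choose $b$ with $b^{(t-k+1)/2}\ge2C_1$. Since $\m(K_j(x))\le Cb^{-tj}$, we get $b^{dG_j(x)/2}\ge c_x2^j$. This proves \eqref{often}.

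\step{Step 2. The inequality on a good cube.} For $x\in E$ put
\[
e_j(x)=r_j^{-d-2}\int_{B_{Rr_j}(x)}|y|^a\big((\,\cdot-x)\cdot\nabla u-su\big)^2,\qquad S_j=\sum_{i\ge j}e_i .
\]
By \eqref{weiss}, $S_j(x)$ is comparable to $W_x(Rr_j)-\Theta(x)$. In particular $e_j\to0$ uniformly on $E$.

Let $K$ be a good cube of side $r_j$, and let $\langle\cdot\rangle_K$ be the $\m$-mean over $K$. The mean squared distance to any $(k-1)$-plane is at least $b^{-d-2}r_j^2$. So the $k$ largest eigenvalues of the covariance matrix of $\m$ on $K$ are at least $cr_j^2$. Take the corresponding eigenvectors as $z$-directions. For $x^1,x^2\in K$, the derivative $(x^1-x^2)\cdot\nabla u$ is the difference of the functions squared in $e_j(x^2)$ and $e_j(x^1)$. Averaging its square over $x^1,x^2$ gives
\[
r_j^{-d}\int_{B_{4r_j}(x)}|y|^a|\nabla_zu|^2\le C\langle e_j\rangle_K\quad\text{for }x\in K\cap E .
\]
For $j\ge j_0$, Proposition \ref{prop:loj} then yields
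\[
\dist(W_x(r_j),\mathcal D)\le C\big(e_j(x)+\langle e_j\rangle_K\big)^{(1+\vartheta)/2}.
\]
By \eqref{often}, $\Theta(x)\in\mathcal D$ for $\m$-a.e.\ $x$. After increasing $j_0$, $\Theta(x)$ is the point of $\mathcal D$ nearest to $W_x(r_j)$. Since $Rr_{j+1}\le r_j$, we conclude
\begin{equation}\label{cube}
\langle S_{j+1}\rangle_K\le C\langle S_j-S_{j+1}\rangle_K^{(1+\vartheta)/2}.
\end{equation}

\step{Step 3.} Let $\tau_1(x)<\tau_2(x)<\cdots$ be the indices $j\ge j_0$ for which $K_j(x)$ is good. Put $A_i=\int S_{\tau_i(x)}(x)\,d\m$. For fixed $i$, the cubes $K_{\tau_i(x)}(x)$ partition $E$ up to a null set. Summing \eqref{cube} over them and using Jensen's inequality,
\[
A_{i+1}\le C(A_i-A_{i+1})^{(1+\vartheta)/2}.
\]
This recursion implies $A_i\le Ci^{-(1+\vartheta)/(1-\vartheta)}$. So $\sum i^\kappa A_i<\infty$ for some $\kappa>0$. Then $\sum i^\kappa S_{\tau_i}<\infty$ $\m$-a.e., and by monotonicity $S_{\tau_i}=O(i^{-1-\kappa})$. By \eqref{often}, $\tau_i=O(i)$. Hence $S_j=O(j^{-1-\kappa})$, that is, \eqref{decay} holds $\m$-a.e. This contradicts $E\subset\mathcal N$.
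\end{proof}

\section{Singular and degenerate limit solutions}\label{s:ex}

The last result shows that singular points occur, and that Theorem \ref{thm:nondeg} fails for every $s>1/2$.

\begin{theorem}[Examples]\label{thm:ex}
Let $n=3$, $0<s<1$ and $l\ge2$. There is a limit pair $(u,\chi)$ with $0\in\F_u$ that is invariant under the rotation by $2\pi/l$ about the $y$-axis. In particular, there is no measure-theoretic normal at $0$. If $s>1/2$ and $l\ge l_0(s)$, then $u(x)=o(|x|^s)$.
\end{theorem}

Adding dummy variables gives examples for $n>3$, with an $(n-3)$-dimensional set of such points. The use of symmetry to force degeneracy follows \cite{WZ}. Here we must also keep the limit from having zero trace, which we do with moving barriers.

\begin{proof}
Let $f_\epsilon$ denote the average of a function $f$ over horizontal discs of radius $\ell=\epsilon^{1/s}$.

\step{Step 1. A subsolution.} Let $E$ be the Poisson extension of $(1-|x'|^2)_+^s$. Then $\L_sE=2\mu_E\,dx'$, where $\mu_E$ is a negative constant in $B_1'$ \cite{Ge}. Outside $B_1'$ the Poisson formula gives $\mu_E>0$, with $\mu_E\ge c(|x'|-1)^{-s}$ for $|x'|<2$. The circle $\partial B_1'$ does not contribute, because $E\in C^{0,s}$. For large $C_1$, the function
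\[
Z=E+C_1|y|^{2s}(4-|x'|^2+y^2)_+
\]
therefore satisfies $\L_sZ\ge c(|x'|-1)^{-s}1_{\{1<|x'|<2\}}\,dx'$.

Put $\underline u=KZ_\epsilon$. Its trace is at least $cK\epsilon$ on $B_1'$ and vanishes outside $B'_{1+\ell}$. On the annulus between them, $\L_s\underline u\ge cK\epsilon^{-1}dx'$. So for a large fixed $K$, $\underline u$ is a subsolution of \eqref{Pe}, and $\underline u\ge\epsilon$ on $B_1'$.

\step{Step 2. A supersolution.} Let $\nu=c(1-|x'|^2)^{-s}1_{B_1'}\,dx'$ be the Riesz equilibrium measure of the disc \cite{La}. Then $Y=1-|x|^{2s-2}*\nu$ is nonnegative and $C^{0,s}$. It vanishes on $B_1'$ and tends to $1$ at infinity. The Poisson formula gives $Y\ge c\min\{|y|^{2s},1\}$.

For $R\ge1$ put $Y^R=R^sY(\cdot/R)$ and $\overline u=\epsilon/4+\kappa Y^R_\epsilon$. The measure $\L_s\overline u$ lives on $B'_{R+\ell}$ and has density at most $C\kappa/\epsilon$. On that disc, $\epsilon/4\le\overline u\le\epsilon/4+C\kappa\epsilon$. Here $C$ does not depend on $R$. So for a small fixed $\kappa$, $\overline u$ is a supersolution, and $\overline u\le\epsilon/2$ on $B_1'$.

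Fix $R$ with $\kappa R^s>2K\sup_{|y|\le1}Z$. For $|y|\le1$ and $|x'|\ge4$ we have $Z\le C|y|^{2s}|x'|^{-2-2s}$. Hence there is $R_1$ such that
\[
\underline u(\cdot-p)\le\overline u(\cdot-q)\quad\text{in }\{|y|\le1\}\qquad\text{if }p,q\in\R^2,\ |p-q|\ge R_1 .
\]

\step{Step 3. Continuation.} Identify $\R^2$ with $\mathbb C$ and put $L=2R_1/\sin(\pi/l)$. For $0\le t\le1$ let
\[
\underline u^t=\max_j\underline u\big(\cdot-tLe^{2\pi ij/l}\big),\qquad\overline u^t=\min_j\overline u\big(\cdot-(1-t)Le^{\pi i(2j+1)/l}\big).
\]
Then $\underline u^t\le\overline u^t$ in $\Omega=B'_{L+2}\times(-1,1)$. Given $v\in L^2(\Omega')$ invariant under the rotation, put $\hat v=\max\{\underline u^t,\min\{v,\overline u^t\}\}$. With $A=\operatorname{Lip}\beta_\epsilon$, solve
\[
\L_sw=2\big(Aw-A\hat v+\beta_\epsilon(\hat v)\big)\,dx'\ \text{ in }\Omega,\qquad w=\underline u^t\ \text{ on }\partial\Omega .
\]
The function $\tau\mapsto A\tau-\beta_\epsilon(\tau)$ is nondecreasing. So comparison with each translated barrier gives $\underline u^t\le w\le\overline u^t$. The map $(t,v)\mapsto w|_{\Omega'}$ is continuous, has precompact range, and preserves the symmetry. Its fixed points solve \eqref{Pe}. By the Leray--Schauder theorem \cite{LS}, a connected set of fixed points joins $t=0$ to $t=1$.

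On $B_1'$ we have $\B_\epsilon(w)=M$ when $t=0$, and $\B_\epsilon(w)\le M_1:=\int_0^{1/2}\beta$ when $t=1$. Fix $M_2\in(M_1,M)$. For each $r<1$, some fixed point has mean of $\B_\epsilon(w)$ over $B_r'$ equal to $M_2$. Letting $\epsilon\to0$, we get a limit pair $(u^r,\chi^r)$. By Lemma \ref{lem:comp}, its free boundary meets $B_r'$. Also $u^r\le\kappa R^s$, and $u^r\ge K$ at some point of $\overline{B_L'}$.

Let $r\to0$. The limit pair $(u,\chi)$ is symmetric, has nonzero trace, and satisfies $u(0)=0$ and $\Theta(0)\ge-\Theta_*$. If $0\notin\F_u$, then $\chi=0$ near $0$ by Corollary \ref{cor:chi}, so $\Theta(0)=-2\Theta_*$. Hence $0\in\F_u$.

\step{Step 4. Degeneracy.} Let $s>1/2$. Suppose that for arbitrarily large $l$ there is a nonzero blowup $U_l$ at $0$. It vanishes somewhere on $S^1$; otherwise \eqref{growth} would give $\L_sU_l=0$ in $\R^3$, contrary to $U_l(0)=0$. So it vanishes at $l$ equally spaced points of $S^1$.

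Normalize $U_l$ in $L^2(S^2)$. Its Rayleigh quotient is $s(2-s)$, so the traces are bounded in $H^s(S^1)\subset C^{0,s-1/2}(S^1)$. They therefore tend to zero uniformly. A weak limit of $U_l$ is nonzero, has zero trace, and has Rayleigh quotient at most $s(2-s)$. But the first Dirichlet eigenvalue of the hemisphere is $4s$. This contradiction completes the proof.
\end{proof}

\appendix
\section{}\label{s:app}

Here we construct the test function used in Proposition \ref{prop:key}. The proof is a variant of Kantorovich duality, close to the weak transport problem of \cite{GJ}. Estimates for nearly positive fields with controlled divergence also appear in \cite{DP}. We claim no priority for the lemma itself.

\begin{lemma}\label{lem:convex}
For every bounded measurable $E\subset\R^d$ there is a convex $\Phi\in C^{1,1}(\R^d)$ with
\[
0\le D^2\Phi\le\mathrm{Id},\qquad|\nabla\Phi|\le C(d)|E|^{1/d},\qquad\Delta\Phi\ge1\ \text{ a.e.\ in }E .
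\]
\end{lemma}

\begin{proof}
Assume $|E|>0$. Let $O$ be the open ball about $0$ with $|O|=|E|$, and let $\delta$ be its radius. For a function $\Psi$ with Legendre transform $\Psi^*$, put
\[
\Phi_\Psi(x)=\inf_z\big(\Psi(z)+\tfrac12|x-z|^2\big),\qquad J(\Psi)=\int_E\Phi_\Psi+\int_O\Psi^* .
\]
Adding a constant to $\Psi$ does not change $J$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, $J$ has a minimizer $\Psi$ among convex $\delta$-Lipschitz functions. The Moreau envelope $\Phi=\Phi_\Psi$ satisfies $0\le D^2\Phi\le\mathrm{Id}$ and $|\nabla\Phi|\le\delta$. Its defining infimum is attained only at $Tx=x-\nabla\Phi(x)$, and $T^{-1}(z)=z+\partial\Psi(z)$.

Let $\phi\in C_c(\R^d)$ and $\Psi_t=\Psi+t\phi$. The function $z\mapsto\sup_{p\in O}(p\cdot z-\Psi_t^*(p))$ is convex and $\delta$-Lipschitz. It lies below $\Psi_t$, and its Legendre transform lies below $\Psi_t^*$ on $O$. Hence $J(\Psi_t)\ge J(\Psi)$. Differentiating at $t=0$,
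\[
\int_E\phi(Tx)\,dx=\int_O\phi(\nabla\Psi^*(p))\,dp .
\]
It follows that $|A|\le|\partial\Psi(TA)|$ for every compact $A\subset E$.

Suppose that at each point of $A$ the map $\nabla\Phi$ is differentiable, with $D^2\Phi\le\theta\,\mathrm{Id}$ for a fixed $\theta<1$. Then $DT$ is invertible at each $x\in A$. So the convex set $T^{-1}(Tx)$ reduces to $\{x\}$. Thus $\partial\Psi(TA)=\nabla\Phi(A)$, and the area formula gives $|A|\le\theta^d|A|$. So $|A|=0$. Therefore the largest eigenvalue of $D^2\Phi$ equals $1$ a.e.\ in $E$.
\end{proof}

\end{document}
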